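# A Subpolynomial Approximation for Temporal Separators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study (s,z)-Temporal Separator, which asks for the fewest vertices of a temporal graph whose removal leaves no temporal path from a source $s$ to a target $z$. The best published approximation factor is the number $\tau$ of timestamps. We give a randomized quasi-polynomial-time algorithm with factor $2^{O(\sqrt{\log n\log\log n})}$, where $n$ is the size of the temporal graph. It works on all temporal graphs, for both strict and non-strict paths. Dondi and Lafond showed that the variant with a deadline on the travelling time is hard to approximate within $2^{\Omega(\log^{1-\varepsilon}|V|)}$. Our result shows that this hardness does not extend to the problem without deadlines, unless NP has randomized quasi-polynomial-time algorithms.

## 1 Introduction

The robustness of a network is often measured by the number of vertices that must fail before two given vertices become disconnected. In a static graph, a maximum flow computation gives this number. In a scheduled network, such as a railway system, a route is usable only if its connections occur in the right order. Temporal graphs model this by attaching timestamps to edges.

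Deleting temporal edges remains polynomial-time solvable in this model [2]. Deleting vertices does not: Kempe, Kleinberg and Kumar [9] proved that (s,z)-Temporal Separator is NP-hard. Zschoche et al. [13] showed NP-hardness for two timestamps and W[1]-hardness in the solution size. The strict variant contains the vertex version of Length-Bounded Cut [1, 13], so it has no polynomial-time constant-factor approximation under the Unique Games Conjecture [10]. On the algorithmic side, Harutyunyan, Koupayi and Pankratov [7] gave a $\tau$-approximation. This factor can be linear in the input size.

The same authors introduced (s,z,ℓ)-Temporal Separator, in which only paths of travelling time at most $\ell$ must be destroyed. Dondi and Lafond [4] proved that this problem cannot be approximated within $2^{\Omega(\log^{1-\varepsilon}|V|)}$ unless $NP\subseteq ZPP$. Their reduction from Directed Multicut uses the deadline to keep different terminal pairs apart. It leaves open whether the original problem of [9] is equally hard.

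We show that it is not, under a standard complexity assumption. Section 2 gives the definitions and restates the problem on a static digraph. In Section 3 we build a hierarchy of weightings of the feasible solutions, and in Section 4 we turn it into a linear program. In Section 5 we round this program and obtain a $2^{O(\sqrt{\log n\log\log n})}$-approximation in time $n^{O(\log n/\log\log n)}$. We then derive the consequences for deadlines.

Several ingredients adapt known ideas. Progress is measured by counting related vertices, as in the reachability algorithms of Fineman [5] and of Jambulapati, Liu and Sidford [8]. Lemma 3 is a weighted form of the counting argument behind Cohen's least-element lists [3]. The random shifts follow Miller, Peng and Xu [11]. The linear program is solved in stages, in the spirit of Guruswami and Sinop [6], using online gradient descent [12]. Complete proofs of the lemmas are in the Appendix.

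## 2 Preliminaries

A *temporal graph* $G=(V,E,\tau)$ has temporal edges $(u,v,t)$ with $u,v\in V$ and $t\in\{1,\dots,\tau\}$. Edges may be directed or undirected. A *temporal path* is a path whose timestamps are non-decreasing, and it is *strict* if they are increasing. If its first and last timestamps are $t$ and $t'$, its *travelling time* is $t'-t+1$. We put $n=|V|+|E|$ and assume that no edge leads from $s$ to $z$.

**Problem 1** ((s,z)-Temporal Separator).
**Input:** a temporal graph $G$ and vertices $s,z$.
**Output:** a smallest set $X\subseteq V\setminus\{s,z\}$ that meets every temporal path from $s$ to $z$.

The strict variant considers only strict paths. We solve both variants through the following problem.

Let $H$ be a digraph on a set $Q$ of *points*. A *ladder* $v$ consists of two directed paths $v^-_0,\dots,v^-_\tau$ and $v^+_0,\dots,v^+_\tau$ of $H$. Its *rungs* are the additional arcs $(v^-_t,v^+_t)$.

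**Problem 2** (Ladder Cut).
**Input:** a digraph $H$, points $\top$ and $\bot$, and a family of ladders.
**Output:** a smallest set $X$ of ladders such that $\bot$ is unreachable from $\top$ using $H$ and the rungs of the ladders outside $X$.

Let $N$ be the number of points plus the number of rungs.

**Lemma 1.** Both variants of Problem 1 reduce in polynomial time to Ladder Cut, with the same feasible solutions and with $N=O(n^2)$.

We add to $H$ an arc from every point to $\top$, which changes nothing, and we put $v^+_{\tau+1}=\top$. For a feasible solution $X$, let $\omega(p)=1$ if $p$ is reachable from $\top$, and $\omega(p)=0$ otherwise. A *quasi-metric* is a nonnegative function on $Q\times Q$ that vanishes on the diagonal and satisfies the triangle inequality. It need not be symmetric.

Logarithms are in base 2. We assume that $N$ exceeds a suitable constant, since smaller instances can be solved by brute force. We fix
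$$\lambda=10\lceil\log N\rceil,\qquad T=\big\lceil\sqrt{\lambda/\log\lambda}\,\big\rceil,\qquad C=\lambda^6,\qquad B=C^T,\qquad \epsilon=B^{-6},$$
and, for $0\le j\le T$,
$$\eta_j=2^{-\lambda(j+1)},\qquad r_j=C^{j-T},\qquad \delta_j=B^{-9}C^{-j}.$$
We also put $\eta=\eta_T$ and $\zeta=2^{-\lambda}\eta$.

Then $B=2^{\Theta(\sqrt{\log N\log\log N})}$, so $B^{50}\le N$ and $B$ exceeds any fixed polynomial in $\lambda$. Moreover $B^T\ge2^{6\lambda}$. A *scale* is a power of two in $[\eta,2B]$. There are at most $\lambda^2$ scales.

## 3 A Hierarchy of Types

We first describe the idea. Rounding a fractional cut at a random threshold charges a ladder once for each of its rungs. To avoid this, we let every solution choose, at every point $p$, a random sequence of $T$ labels. The labels have three properties.

- They almost determine whether $p$ is reached.
- Their probabilities vary smoothly with $p$.
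- They change few times as $p$ moves along a ladder.

A ladder is then charged according to the number of label changes rather than the number of rungs. A *type* represents a sequence of labels.

### 3.1 Types

A type $\pi$ has a *sign*, a quasi-metric $\Delta$, a *pool* $P\subseteq Q$, and for each point $p$ a *weight* $w^p$. Each weight is a function from feasible solutions to $[0,1]$. The algorithm never evaluates these functions.

Put $\chi=\omega$ if $\pi$ is positive and $\chi=1-\omega$ if it is negative. A point $p$ is *on* if $\chi(p)=1$, and *off* otherwise. A pair $(p,q)$ is *free* if it is an arc of $H$ and $\pi$ is positive, or the reverse of an arc and $\pi$ is negative. Thus $\chi(p)\le\chi(q)$ on free pairs. Every type will satisfy
$$\Delta(p,q)=0\ \text{ on free pairs},\qquad w^p\le2^{\Delta(p,q)}w^q\ \text{ for all }p,q.\tag{1}$$
We use two families of functions of the solution:
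$$[p]_\pi=w^p\chi(p),\qquad [p,q]_\pi=w^p\chi(p)(1-\chi(q)).$$
Let $e(\pi)$ be the number of pairs $(p,q)\in P\times P$ with $\Delta(p,q)\le1$. The *potential* of $\pi$ is $\Psi(\pi)=|P|\,e(\pi)\le N^3$.

Types form a tree of depth at most $T$. The root is positive, with $w^p=1$, $\Delta=0$ and $P=Q$. The tree depends on a *guess*, which gives each type of depth less than $T$ a table $d_\pi:Q\times Q\to[0,1]$. The entry $d_\pi(p,q)$ is meant to estimate the average of $[p,q]_\pi$, but everything in this section holds for arbitrary tables.

Let $\pi$ have depth less than $T$ and a nonempty pool. It has one group of children for each scale $\sigma$. To define this group, give a step from $p$ to $q$ length $0$ if $(p,q)$ is free, and length
$$\lambda\Delta(p,q)+\frac{d_\pi(p,q)}{\epsilon\sigma}$$
otherwise. Let $D$ be the resulting shortest-path quasi-metric. Then $D\ge\lambda\Delta$. Define
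$$F=e(\pi)/|P|\ge1,\qquad\theta=F/(4B),$$
$$\deg_r(p)=|\{y\in P: D(p,y)\le r\text{ or }D(y,p)\le r\}|,$$
$$n_r(p,h)=|\{y\in P:D(p,y)\le r\text{ and }D(y,h)\le1\}|.$$

The next notions depend on the solution. Let $b\in\{0,\dots,\lambda^2-1\}$. A point $y\in P$ is *$b$-on* if it is on and $w^y\ge2^{-b}$. Put
$$U_b(p)=\frac1\theta\sum_{y\ b\text{-on}}2^{-D(y,p)}.$$
A point $h\in Q$ is *$b$-clean* if $U_b(h)\le1$. Put
$$W_b(p)=\sum_{h\ b\text{-clean}}2^{-\lambda D(p,h)},\qquad\varphi_b(x)=2^{-b}\min\{1,2^bx/4\}^{\lambda}.$$
Note that $\varphi_b(x)\le x$.

The children for scale $\sigma$ are listed below, for all $b$, all $y\in P$ and all $h\in Q$. Each child has a *coefficient* $a(p)$ that does not depend on the solution.

| child | weight $w'^p$ | pool $P'$ | coefficient $a(p)$ |
|---|---|---|---|
| narrow | $w^p$ | $\{p\in P:\deg_\lambda(p)\ge2BF\}$ | $1$ |
| light | $\min\{w^p,\eta\}$ | $P$ | $1$ |
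| backward $(b,y)$ | $\dfrac{2^{-b}\,\mathbf 1[y\text{ is }b\text{-on}]}{1+U_b(p)}$ | $P$ | $2^{-\lceil D(y,p)\rceil}/\theta$ if $D(y,p)\le\lambda$, else $0$ |
| thick $(b,h)$ | $\dfrac{\varphi_b(w^p)\,\mathbf 1[h\text{ is }b\text{-clean}]}{1+W_b(p)}$ | $P$ | $2^{-\lceil\lambda D(p,h)\rceil}$ |
| thin $(b,h)$ | same as thick | $\{p\in P:D(p,h)\le1,\ n_1(p,h)\le4\theta\}$ | same as thick |

A backward child has the sign opposite to $\pi$, and $\Delta'(p,q)=2\lambda D(q,p)$. Every other child has the sign of $\pi$, and $\Delta'=2\lambda D$. Narrow and thin children are *good*, and the others are *bad*.

**Lemma 2.** Every child $\pi'$ satisfies (1) and $\Psi(\pi')\le\Psi(\pi)$. If $\pi'$ is good, then $\Psi(\pi')\le\Psi(\pi)/B$.

Let $A_\pi(p)$ be the product of the numbers $2a(p)$ over the types on the branch from the root to $\pi$, the root excluded. The next lemma says that labels change few times along a path.

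**Lemma 3.** Fix a solution and a directed path $q_0,\dots,q_m$ of $H$, possibly with $m=0$. For every type, summing over its children at all scales and reading $0/0$ as $0$,
$$\sum_{\pi'}\max_t\frac{2a(q_t)\,w'^{q_t}}{w^{q_t}}\le\frac C4 .$$
Consequently, summing over all types, $\sum_\pi\max_tA_\pi(q_t)\,w_\pi^{q_t}\le B$.

Given $\pi$ and $\sigma$, a point $c$ is *crowded* if $\deg_{\lambda/2}(c)\ge2BF$. A crowded point *uses* only the narrow child. Any other point $c$ uses:

- the light child;
- each backward child $(b,y)$ with $D(y,c)\le\lambda/2$;
- for each $(b,h)$ with $D(c,h)\le1/2$, the thin child if $n_2(c,h)\le4\theta$, and the thick child otherwise.

Let $Z_c=\sum a(c)\,w'^c$, where the sum is over the children used by $c$.

**Lemma 4.** For every solution, $w^c/64\le Z_c\le Cw^c/4$.

Good children lower the potential. Bad children instead make it unlikely that $c$ is on.

**Lemma 5.** The following hold for every solution.

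(a) Let $p=p_0,\dots,p_m=q$ be a shortest path for $D$, of length at most $\lambda$. Then $[p,q]_\pi\le2\sum[p_i,p_{i+1}]_\pi$, where the sum is over the non-free steps.

(b) If $c$ is not crowded, then, summing on the left over the bad children used by $c$,
$$\sum a(c)[c]_{\pi'}\le\eta+\lambda^22^{-\lambda}[c]_\pi+\frac{\lambda^2}{\theta}\Bigg(\sum_{\substack{y\in P\\D(y,c)\le\lambda/2}}[y,c]_\pi+\sum_{\substack{y\in P\\D(c,y)\le2}}[c,y]_\pi\Bigg).$$

### 3.2 Cells

The weights of a type vary from point to point. For the rounding, we freeze them on small sets of points.

A *cell* is a triple $K=(\pi,\kappa,S)$, where $\pi$ is a type, $\kappa$ is a nonnegative function of the solution, and $S\subseteq Q$. Its depth is that of $\pi$. The root cell consists of the root type, $\kappa=1$ and $S=Q$.

Let $K$ have depth $j<T$. For each *center* $c\in S$, each scale $\sigma$, and each child $\pi'$ of scale $\sigma$ used by $c$, there is a *subcell* $(\pi',\kappa',S')$ with
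$$\kappa'=\kappa\,\Big(\frac32-\omega(c)\Big)\frac{w'^c}{Z_c},\qquad S'=\{p\in S:\ D(p,c)\le2\lambda r_j\text{ and }D(c,p)\le2\lambda r_j\}.$$
We set $\kappa'=0$ where $w^c=0$. There are $N^{O(T)}$ types and cells.

**Lemma 6.** In a cell of depth $j$, we have $S\subseteq P$ and $\Delta\le r_j$ on $S\times S$. For $p\in S$, we have $C^{-j}w^p\le\kappa\le C^jw^p$ and $A_\pi(p)>0$. For a subcell with center $c$ and $p\in S'$, we have $a(c)\le2a(p)$.

## 4 The Linear Relaxation

For a cell $K$, define $\langle p,q\rangle_K=\kappa\,\omega(p)(1-\omega(q))$. Let $\langle p\rangle_K$ stand for $\langle p,\bot\rangle_K$ if its type is positive, and for $\langle\top,p\rangle_K$ otherwise. Thus $\langle p\rangle_K=\kappa\chi(p)$. For a ladder $v$ and a type $\pi$, define
$$x_v=\mathbf 1[v\in X],\qquad u_{\pi,v}=x_v\max_{0\le t\le\tau}A_\pi(v_t^+)\,w_\pi^{v_t^+}.$$

Given a guess and an integer $k$, the *relaxation* has a nonnegative variable for each of the functions $x_v$, $u_{\pi,v}$, $[p]_\pi$, $[p,q]_\pi$ and $\langle p,q\rangle_K$. We denote a variable by the same symbol as its function. Subscripts are dropped when clear, and primes refer to subcells. The constraints are as follows.

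**(R1)** We require $\sum_vx_v\le k$, $[p]\le1$ and $\langle p,q\rangle\le B$. In the root cell, $\langle\top,\bot\rangle=1$. In every cell, $\langle p,q\rangle=0$ if $p=q$ or $(p,q)$ is an arc of $H$, and for all $p,q$,
$$\langle p,q\rangle-\langle q,p\rangle=\langle p,\bot\rangle-\langle q,\bot\rangle=\langle\top,q\rangle-\langle\top,p\rangle.$$

**(R2)** For each cell, center $c$ and scale, summing over the corresponding subcells,
$$\sum a(c)\langle p,q\rangle'\le\tfrac32\langle p,q\rangle,$$
$$\sum a(c)\big(\langle p,\bot\rangle'-\langle c,\bot\rangle'\big)=\langle p,\bot\rangle-\langle c,\bot\rangle+\tfrac12\big(\langle p,c\rangle+\langle c,p\rangle\big).$$

**(R3)** For $p\in S$ and all $q$, we require $[p]/B\le\langle p\rangle\le B[p]$ and $[p,q]\le B(\langle p,q\rangle+\langle q,p\rangle)$.

**(R4)** The inequalities of Lemma 5 hold, with one shortest path fixed for each pair.

**(R5)** Let $q=v_t^+$ and $q^+=v_{t+1}^+$, and let $\pm$ be the sign of $\pi$. Then $\pm([q^+]-[q])\ge0$. If $q\in S$, then also $\langle q^+,q\rangle\le\pm B([q^+]-[q])$.

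**(R6)** If $q=v_t^+\in S$, then $A_\pi(q)\langle v_t^-,q\rangle\le Bu_{\pi,v}$. Moreover $\sum_\pi u_{\pi,v}\le Bx_v$.

A point of the relaxation is *consistent* if $|[p,q]_\pi-d_\pi(p,q)|\le\zeta$ for every table entry. The relaxation depends on the guess, so consistency is a fixed-point condition. It can be met because the weights at depth $j$ depend only on the tables at smaller depths.

**Lemma 7.** For every guess, each feasible solution of size at most $k$ gives a point of the relaxation. If $k\ge\mathrm{OPT}$, then a guess and a consistent point can be found in time $N^{O(T^2)}$.

## 5 Approximation of (s,z)-Temporal Separator

### 5.1 Rounding the Relaxation

Fix a guess and a consistent point. In a cell of depth $j$, put
$$\Phi(p)=\langle p,\bot\rangle,\qquad \operatorname{dist}(p,q)=\langle p,q\rangle+\langle q,p\rangle,\qquad\mu(p)=\langle p\rangle+\eta_j.$$
By (R1), both $|\Phi(p)-\Phi(q)|$ and $|\mu(p)-\mu(q)|$ are at most $\operatorname{dist}(p,q)$.

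From now on, a center $c$ always takes the scale $\sigma\in(\mu(c)/2,\mu(c)]$, and its subcells are those of this scale. A center $c$ is *near* $q$ if $\operatorname{dist}(c,q)\le8\delta_j\mu(q)$.

**Lemma 8.** In a cell of depth $j<T$, the subcells of any center $c$ satisfy
$$\sum_{\text{good}}a(c)\mu'(c)\le2\mu(c),\qquad\sum_{\text{bad}}a(c)\mu'(c)\le\frac{\mu(c)}B,\qquad\sum a(c)|\mu'(p)-\mu'(c)|\le\tfrac32\operatorname{dist}(c,p)$$
for all $p$. If $q\in S$ and $c$ is near $q$, then $q\in S'$.

Algorithm 1 replaces $\Phi$ by a nearby random function $g:Q\to\mathbb R$ that increases in jumps.

**Algorithm 1:** Round$(K)$, for a cell $K$ of depth $j$.

1. If $j=T$, return $\Phi$.
2. For each center $c\in S$, put $\beta_c=B^{-30}\mu(c)$. For each subcell $K'$ of $c$, independently compute $g'=\text{Round}(K')$ and draw $o$ uniformly from $[0,1)$. Define
$$\hat g(p)=\beta_c\Big\lfloor\frac{a(c)\,(g'(p)-\Phi'(c))}{\beta_c}+o\Big\rfloor,\qquad f_c(p)=\Phi(c)+\sum_{K'}\hat g(p).$$
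3. *Fail* if a recursive call failed, or if for some $c$ and $p$,
$$\Big|\sum_{K'}\big(\hat g(p)-a(c)(g'(p)-\Phi'(c))\big)\Big|>\delta_{j+1}\big(\mu(c)+\operatorname{dist}(c,p)\big).$$
4. For each $c$, independently draw $\xi_c\in\{0,\dots,\lambda-1\}$ with $\Pr[\xi_c=i]$ proportional to $2^{-i}$. Return
$$g(p)=\min\Big\{\Phi(p)+\delta_j\mu(p),\ \min_{c\in S}\big(f_c(p)-20\delta_{j+1}\mu(c)\xi_c\big)\Big\}.$$

In expectations, we treat the output of a failed call as the zero function. We write $x_+=\max\{x,0\}$.

**Lemma 9.** A call of depth $j$ fails with probability at most $1/N$. If it succeeds, then $|g(p)-\Phi(p)|\le\delta_j\mu(p)$ for all $p$. Moreover, for all $p,q$,
$$\mathbb E\,(g(p)-g(q))_+\le8^{T-j}\langle p,q\rangle\le B\langle p,q\rangle .$$

Now fix a ladder $v$ and $t\in\{0,\dots,\tau\}$. Write $q=v_t^+$, $q^+=v_{t+1}^+$ and $q^-=v_t^-$. Define
$$\operatorname{loss}_{v,t}(g)=\big(\min\{g(q^+),g(q^-)\}-g(q)\big)_+,\qquad\rho_\pi(v,t)=\min\Big\{1,\frac{|[q^+]_\pi-[q]_\pi|}{[q]_\pi+\eta}\Big\}.$$
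The loss is the measure of the thresholds for which rung $t$ is cut and $q$ is the last point of its path not above the threshold.

**Lemma 10.** Let $(\pi,\kappa,S)$ be a cell of depth $j$ with $q\in S$. Then
$$\mathbb E\operatorname{loss}_{v,t}(g)\le\frac{4^{T-j}B^{36}}{A_\pi(q)}\sum_{\tilde\pi}\rho_{\tilde\pi}(v,t)\,u_{\tilde\pi,v}+\Big(\frac{32}B\Big)^{T-j}\Psi(\pi)\,\mu(q),$$
where $\tilde\pi$ ranges over $\pi$ and its descendants.

**Theorem 11.** Ladder Cut has a randomized algorithm that runs in expected time $N^{O(\log N/\log\log N)}$, always returns a feasible solution, and has expected approximation factor $2^{O(\sqrt{\log N\log\log N})}$.

*Proof.* The case $\mathrm{OPT}=0$ is a reachability test. Otherwise, run the procedure of Lemma 7 for $k=1,2,\dots$ until it succeeds, so that $k\le\mathrm{OPT}$. Run Algorithm 1 on the root cell, and return all ladders if it fails.

If it succeeds, draw $\vartheta$ uniformly from $(1/4,3/4)$ and let $R=\{p:g(p)>\vartheta\}$. Return the ladders that have a rung leaving $R$. By (R1) and Lemma 9, we have $\top\in R$ and $\bot\notin R$, and no arc of $H$ leaves $R$. So the output is feasible.

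Suppose $v$ is returned, and let $t$ be the largest index with $v_t^+\notin R$. Then $v_{t+1}^+\in R$. Also $v_t^-\in R$, because a rung of index at most $t$ leaves $R$. Hence the probability that the call succeeds and $v$ is returned is at most $2\sum_t\mathbb E\operatorname{loss}_{v,t}(g)$.

For each type $\pi$, the sequence $m_t=[v_t^+]_\pi$ is monotone by (R5) and lies in $[0,1]$. We have $\min\{1,x\}\le\log(1+x)$ for $x\ge0$, and $x\le-\log(1-x)$ for $0\le x<1$. Therefore
$$\sum_t\rho_\pi(v,t)\le\sum_t\big|\log(m_{t+1}+\eta)-\log(m_t+\eta)\big|\le\log(2/\eta)\le\lambda^2 .$$

Apply Lemma 10 at the root, together with (R6). Since $(32/B)^T\le B^{-T/2}\le N^{-30}$, the expected size of the output is at most
$$2\cdot4^TB^{36}\lambda^2\cdot B\sum_vx_v+2N\cdot N^{-30}\cdot N^3\cdot2B+1\le B^{39}\,\mathrm{OPT}+2.$$
The term $1$ on the left accounts for failure.

Every random choice has finitely many relevant outcomes, with rational probabilities, so it can be sampled exactly. The expected running time is $N^{O(T^2)}$. ∎

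Lemma 1 and Theorem 11 give the main result.

**Theorem 12.** (s,z)-Temporal Separator and its strict variant admit a randomized $2^{O(\sqrt{\log n\log\log n})}$-approximation in time $n^{O(\log n/\log\log n)}$.

### 5.2 Consequences for Deadlines

The instances constructed by Dondi and Lafond [4] have size polynomial in $|V|$. Their hardness factor therefore exceeds the factor of Theorem 12 whenever $\varepsilon<1/2$. The next corollary shows that their result cannot be extended to the case $\ell=\tau$.

**Corollary 13.** Let $\alpha>1/2$. Unless NP has randomized quasi-polynomial-time algorithms, neither variant of (s,z)-Temporal Separator is NP-hard to approximate within $2^{\log^\alpha n}$. This holds even for randomized quasi-polynomial-time reductions.

*Proof.* Compose the reduction with Theorem 12. By Markov's inequality and repetition, the approximation guarantee holds with high probability, up to a factor of two. ∎

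**Corollary 14.** (s,z,ℓ)-Temporal Separator and its strict variant admit a randomized quasi-polynomial-time approximation with factor $(\tau-\ell+1)\,2^{O(\sqrt{\log n\log\log n})}$.

*Proof.* Apply Theorem 12 to the temporal edges in each of the $\tau-\ell+1$ intervals of $\ell$ consecutive timestamps, and return the union. Every path of travelling time at most $\ell$ lies in one of these intervals. An optimal solution with deadline $\ell$ is feasible for each of them. ∎

**Conclusion.** Our algorithm takes quasi-polynomial time, and its factor remains far from the known lower bounds. Three questions stand out: (1) Can the factor of Theorem 12 be reached in polynomial time? (2) Does (s,z)-Temporal Separator have a polylogarithmic approximation? This would require avoiding the factor lost at each depth in Lemma 3. (3) Does (s,z,ℓ)-Temporal Separator have a $|V|^{1-c}$-approximation for some $c>0$?

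## References

1. G. Baier, T. Erlebach, A. Hall, E. Köhler, P. Kolman, O. Pangrác, H. Schilling, M. Skutella. Length-bounded cuts and flows. *ACM Trans. Algorithms* 7(1), 2010.
2. K. A. Berman. Vulnerability of scheduled networks and a generalization of Menger's theorem. *Networks* 28(3), 1996.
3. E. Cohen. Size-estimation framework with applications to transitive closure and reachability. *J. Comput. Syst. Sci.* 55(3), 1997.
4. R. Dondi, M. Lafond. Novel complexity results for temporal separators with deadlines. arXiv:2503.03568, 2025.
5. J. T. Fineman. Nearly work-efficient parallel algorithm for digraph reachability. STOC 2018.
6. V. Guruswami, A. K. Sinop. Faster SDP hierarchy solvers for local rounding algorithms. FOCS 2012.
7. H. A. Harutyunyan, K. Koupayi, D. Pankratov. Temporal separators with deadlines. ISAAC 2023.
8. A. Jambulapati, Y. P. Liu, A. Sidford. Parallel reachability in almost linear work and square root depth. FOCS 2019.
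9. D. Kempe, J. Kleinberg, A. Kumar. Connectivity and inference problems for temporal networks. *J. Comput. Syst. Sci.* 64(4), 2002.
10. E. Lee. Improved hardness for cut, interdiction, and firefighter problems. ICALP 2017.
11. G. L. Miller, R. Peng, S. C. Xu. Parallel graph decompositions using random shifts. SPAA 2013.
12. M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. ICML 2003.
13. P. Zschoche, T. Fluschnik, H. Molter, R. Niedermeier. The complexity of finding small separators in temporal graphs. *J. Comput. Syst. Sci.* 107, 2020.

## Appendix

### Proof of Lemma 1

Discard unused timestamps, so that $\tau\le|E|$. For each $v\in V$, create the two paths $v_0^-,\dots,v_\tau^-$ and $v_0^+,\dots,v_\tau^+$. They form a ladder unless $v\in\{s,z\}$.

For each temporal edge $(u,v,t)$ and each direction in which it can be used, add the arc $(u_t^+,v_t^-)$. In the strict variant, add $(u_{t-1}^+,v_t^-)$ instead. Put $\top=s_0^+$ and $\bot=z_\tau^-$.

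Then $\bot$ is reachable without the rungs of $X$ exactly when $G-X$ has a temporal walk from $s$ to $z$, strict in the strict variant. Every such walk contains a temporal path of the same kind. ∎

### Proof of Lemma 2

By construction, $\Delta'$ vanishes on the free pairs of the child. The weight inequality is immediate for narrow and light children, since $\Delta'\ge\Delta$.

By the triangle inequality,
$$U_b(q)\le2^{D(q,p)}U_b(p),\qquad W_b(q)\le2^{\lambda D(p,q)}W_b(p).$$
Also $\varphi_b(w^p)\le2^{\lambda\Delta(p,q)}\varphi_b(w^q)\le2^{D(p,q)}\varphi_b(w^q)$. These inequalities give (1) for the other children.

We have $P'\subseteq P$, and $\Delta'$ dominates $\Delta$ or its transpose. So $e(\pi')\le e(\pi)$ and $\Psi(\pi')\le\Psi(\pi)$.

Since $D\le\lambda$ implies $\Delta\le1$, we have $\sum_{p\in P}\deg_\lambda(p)\le2F|P|$. Hence the narrow child has $|P'|\le|P|/B$.

In a thin child, each $p\in P'$ has at most $n_1(p,h)\le4\theta$ points $y\in P'$ with $\Delta'(p,y)\le1$. Hence $e(\pi')\le4\theta|P|=e(\pi)/B$. ∎

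### Proof of Lemma 3

Let $u_i(t)\ge0$ be sequences that are all non-increasing or all non-decreasing, and suppose $u(t)=\sum_iu_i(t)\le M$. Then
$$\sum_i\max_t\frac{u_i(t)}{1+u(t)}\le2\big(1+\log(1+M)\big).\tag{2}$$
Indeed, group the indices $t$ by $\lfloor\log(1+u(t))\rfloor$. Within a group, all the $u_i$ attain their maximum at the same end, so the group contributes at most $2$.

Fix $\sigma$ and $b$. Consecutive points of the path form free pairs, all in the same direction. So the sequences $D(y,q_t)$ are all monotone in one direction, and the sequences $D(q_t,h)$ are all monotone in the other.

Suppose $y$ is $b$-on and the backward child $(b,y)$ has $a(q_t)>0$. Then $\Delta(y,q_t)\le1$, so $2^{-b}\le w^y\le2w^{q_t}$. The ratio in the lemma is thus at most $4u_y(t)/(1+U_b(q_t))$, where $u_y(t)=2^{-D(y,q_t)}/\theta$. By (2) with $M=4BN$, the backward children contribute at most $2\lambda$.

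Since $\varphi_b(x)\le x$, the ratio for a thick or thin child with $h$ $b$-clean is at most $2\cdot2^{-\lambda D(q_t,h)}/(1+W_b(q_t))$. By (2) with $M=N$, each of these two kinds contributes at most $\lambda$.

The narrow and light children contribute at most $2$ each. Summing over $b$ and $\sigma$ gives at most $\lambda^2(4+4\lambda^3)\le C/4$.

The arguments above also show that $a(q_t)w'^{q_t}=0$ whenever $w^{q_t}=0$. By induction, the types of depth $j$ contribute at most $(C/4)^j$ to the second sum of the lemma. Finally, $\sum_{j\le T}(C/4)^j\le B$. ∎

### Proof of Lemma 4

The upper bound is Lemma 3 for the one-point path $c$. If $c$ is crowded or $w^c\le\eta$, the narrow or the light child gives $Z_c\ge w^c$.

Otherwise, choose $b$ with $w^c/8<2^{-b}\le w^c/4$. Then $b<\lambda^2$ and $\varphi_b(w^c)=2^{-b}$.

If $c$ is $b$-clean, then $W_b(c)\ge1$. The points $h$ with $D(c,h)>1/2$ contribute at most $N2^{-\lambda/2}\le1/2$ to $W_b(c)$. So the thick and thin children used by $c$ give
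$$Z_c\ge2^{-b}\,\frac{W_b(c)-1/2}{2(1+W_b(c))}\ge\frac{2^{-b}}8\ge\frac{w^c}{64}.$$

If $c$ is not $b$-clean, then $U_b(c)>1$. The points $y$ with $D(y,c)>\lambda/2$ contribute at most $4BN2^{-\lambda/2}\le1/2$ to $U_b(c)$. The same calculation applies to the backward children. ∎

### Proof of Lemma 5

(a) Each $p_i$ satisfies $\Delta(p,p_i)\le1$, so $w^p\le2w^{p_i}$. If $p$ is on and $q$ is off, then some step goes from an on point to an off point. That step is not free.

(b) The light child contributes at most $\eta$. A backward child $(b,y)$ has the opposite sign, and its weight vanishes unless $y$ is on and $2^{-b}\le w^y$. So it contributes at most $[y,c]_\pi/\theta$.

Fix $b$ and consider the thick children used by $c$. Together they contribute at most $\varphi_b(w^c)\chi(c)$. If $w^c<2^{1-b}$, this is at most $2^{-\lambda}[c]_\pi$.

Now suppose that $w^c\ge2^{1-b}$ and that some used thick child $(b,h)$ has nonzero weight. Then $h$ is $b$-clean, and more than $4\theta$ points $y\in P$ satisfy $D(c,y)\le2$ and $D(y,h)\le1$. Each of them has $w^y\ge w^c/2\ge2^{-b}$.

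Each such $y$ that is on is therefore $b$-on, and adds at least $1/(2\theta)$ to $U_b(h)$. Since $U_b(h)\le1$, at most $2\theta$ of them are on, and more than $2\theta$ are off. Hence
$$\varphi_b(w^c)\chi(c)\le[c]_\pi\le\frac1{2\theta}\sum_{y\in P:\,D(c,y)\le2}[c,y]_\pi.$$
Summing over the $\lambda^2$ values of $b$ proves the claim. ∎

### Proof of Lemma 6

We use induction on the depth. The claims hold at the root. Consider a subcell of a cell of depth $j<T$, and let $p\in S'$. Both $D(p,c)$ and $D(c,p)$ are at most $2\lambda r_j\le1/\lambda$.

It follows from the table that $0<a(c)\le2a(p)$, and hence $A_{\pi'}(p)>0$. For a narrow child, $\deg_\lambda(p)\ge\deg_{\lambda/2}(c)\ge2BF$. For a thin child, $D(p,h)\le1$ and $n_1(p,h)\le n_2(c,h)\le4\theta$. Thus $S'\subseteq P'$ in all cases.

On $S'\times S'$ we have $\Delta'\le8\lambda^2r_j\le r_{j+1}\le1$. By (1), the weights $w'^c$ and $w'^p$ are within a factor of $2$. Lemma 4 and the induction hypothesis give
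$$4C^{-j-1}\le\kappa/Z_c\le64C^j\quad\text{when }w^c>0.$$
Since $3/2-\omega(c)\in[1/2,3/2]$, we obtain $C^{-j-1}w'^p\le\kappa'\le C^{j+1}w'^p$. If $w^c=0$, then $w'^c=0$ by Lemma 4, so $\kappa'=w'^p=0$. ∎

### Proof of Lemma 7

We first check that a solution of size at most $k$ satisfies the constraints.

- (R1) and (R3) follow from the definitions and Lemma 6.
- (R2) follows from $\sum a(c)\kappa'=\kappa\,(3/2-\omega(c))$ and the identity
$$(\omega(p)-\omega(c))\big(\tfrac32-\omega(c)\big)=\omega(p)-\omega(c)+\tfrac12|\omega(p)-\omega(c)|.$$
- (R4) is Lemma 5.
- For (R5), both $w$ and $\chi$ are non-decreasing from $q$ to $q^+$ in a positive type, and non-increasing in a negative type. In both cases $w^q(\omega(q^+)-\omega(q))\le\pm([q^+]-[q])$. Now use $\kappa\le Bw^q$.
- (R6) follows from Lemmas 3 and 6, because a rung can go from a reached point to an unreached point only if its ladder is in $X$.

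We now describe the search. Name each type by the scales, kinds and parameters along its branch. The set of possible names does not depend on the guess. If a name does not occur for a guess, fix its variables to zero.

Let $\mathbf d_i$ collect the tables at depth $i$, and let $m=N^{O(T)}$ be the total number of table entries. Fix an optimal solution, and let $\mathbf y_i$ collect its values $[p,q]_\pi$ at depth $i$. The vector $\mathbf y_i$ has entries in $[0,1]$ and depends only on $\mathbf d_0,\dots,\mathbf d_{i-1}$. Put $\gamma=\zeta/(4T)$.

We define a procedure Search$(\mathbf d_0,\dots,\mathbf d_{j-1})$. It either stops the whole search with a consistent point, or returns vectors $\boldsymbol\alpha_0,\dots,\boldsymbol\alpha_{j-1}$ such that
$$\sum_{i<j}\|\boldsymbol\alpha_i\|_1\le1,\qquad\sum_{i<j}\boldsymbol\alpha_i\cdot(\mathbf d_i-\mathbf y_i)\ge(T+j)\gamma.\tag{3}$$

*Case $j=T$.* The guess is complete, and we look for a consistent point by linear programming. If there is none, the guess is at $\ell_\infty$-distance more than $\zeta$ from the projection of the relaxation onto the table coordinates. By duality, we can compute $\boldsymbol\alpha$ with $\|\boldsymbol\alpha\|_1\le1$ and $\boldsymbol\alpha\cdot(\mathbf d-\mathbf y)\ge\zeta$ for every $\mathbf y$ in this projection. This includes the vector of the optimal solution. Rounding the entries of $\boldsymbol\alpha$ towards zero to multiples of $\zeta/(2m)$ loses at most $\zeta/2$, so (3) holds.

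*Case $j<T$.* Start with $\mathbf d_j=0$ and repeat the following $J=\lceil m/\gamma^2\rceil$ times. Call Search$(\mathbf d_0,\dots,\mathbf d_j)$, then replace $\mathbf d_j$ by $\mathbf d_j-\gamma\boldsymbol\alpha_j$, with entries clipped to $[0,1]$.

The vector $\mathbf y_j$ stays fixed during this loop. Each iteration lowers $\|\mathbf d_j-\mathbf y_j\|_2^2$ by at least
$$2\gamma\,\boldsymbol\alpha_j\cdot(\mathbf d_j-\mathbf y_j)-\gamma^2.$$
Hence the average of $\boldsymbol\alpha_j\cdot(\mathbf d_j-\mathbf y_j)$ over the iterations is at most $m/(2\gamma J)+\gamma/2\le\gamma$. Return the averages of $\boldsymbol\alpha_0,\dots,\boldsymbol\alpha_{j-1}$. They satisfy (3).

For $j=0$, condition (3) is impossible, so the search finds a consistent point. It solves at most $J^T=N^{O(T^2)}$ linear programs of size $N^{O(T)}$. All table entries and coefficients are rationals with polynomially many bits. If $k<\mathrm{OPT}$, the procedure obeys the same time bound, provided that we abort when a relaxation is empty. ∎

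### Proof of Lemma 8

Each coefficient is at most $4B$, so $\sum a(c)\le N^2$. The terms $\eta_{j+1}$ therefore contribute at most $N^2\eta_{j+1}\le\mu(c)/B^2$ to each of the first two sums.

Good children have the sign of $\pi$, so (R2) gives $\sum_{\text{good}}a(c)\langle c\rangle'\le\frac32\langle c\rangle$. This proves the first bound. The third bound follows from $|\mu'(p)-\mu'(c)|\le\operatorname{dist}'(c,p)$ and (R2).

For the second bound, we may assume that $c$ is not crowded. If $D(p,q)\le\lambda$, then (R4) and consistency give
$$[p,q]_\pi\le2(\lambda\epsilon\sigma+N\zeta)\le4\lambda\epsilon\sigma.$$
Each of the two sums on the right of Lemma 5(b) has fewer than $2BF=8B^2\theta$ terms. Apply (R3) to the cell and to its subcells, all of which contain $c$. Using $\sigma\le\mu(c)$ and $\eta\le2^{-\lambda}\mu(c)$, we get
$$\sum_{\text{bad}}a(c)\langle c\rangle'\le B\big(2^{-\lambda}+\lambda^22^{-\lambda}B+64\lambda^3B^2\epsilon\big)\mu(c)\le\mu(c)/B^2 .$$
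This proves the second bound.

Finally, let $c$ be near $q\in S$. Then $\sigma\ge\mu(q)/4$. By consistency and (R3), both $d_\pi(q,c)$ and $d_\pi(c,q)$ are at most
$$B\operatorname{dist}(c,q)+\zeta\le9B^{-8}\mu(q).$$
Hence both $D(q,c)$ and $D(c,q)$ are at most $\lambda r_j+36B^{-2}$. This is at most $2\lambda r_j$, because $r_j\ge1/B$. ∎

### Proof of Lemma 9

We use downward induction on $j$. For $j=T$, the claims follow from (R1). Let $j<T$, and write $\delta=\delta_{j+1}$ and $Y=\mu(c)+\operatorname{dist}(c,p)$. By Lemma 8,
$$\sum a(c)\mu'(p)\le3Y.$$

*Failure.* Condition on the outputs of the recursive calls, and suppose that they all succeeded. Rounding a number $x$ as in Step 2 gives an error of mean zero, absolute value at most $\beta_c$, and variance at most $\beta_c|x|$. The errors of different subcells are independent. By (R2) and induction,
$$\sum a(c)|g'(p)-\Phi'(c)|\le\tfrac32\operatorname{dist}(c,p)+3\delta Y\le2Y.$$
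By Bernstein's inequality, the total error exceeds $\delta Y$ with probability at most $2\exp(-\delta^2Y/(5\beta_c))$. This is at most $2e^{-B}$, since $\delta\ge B^{-10}$. A union bound over the $N^{O(T)}$ tests in the whole recursion gives failure probability at most $1/N$.

*Deviation.* On success, the identity in (R2) gives
$$\big|f_c(p)-\Phi(p)-\tfrac12\operatorname{dist}(c,p)\big|\le4\delta Y.\tag{4}$$
We have $Y\le\mu(p)+2\operatorname{dist}(c,p)$ and $(4+20\lambda)\delta\le\delta_j$. So the term of $c$ in Step 4 is at least
$$\Phi(p)+\tfrac14\operatorname{dist}(c,p)-\delta_j\mu(p).$$
The first term of the minimum is $\Phi(p)+\delta_j\mu(p)$. Therefore $|g(p)-\Phi(p)|\le\delta_j\mu(p)$, and any center that attains the minimum at $p$ is near $p$. If $p\in S$, then (4) with $c=p$ shows that the minimum is attained by a center.

*Candidates.* For $c$ near $p$, the right side of (4) is at most $5\delta\mu(p)$. Put
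$$y_c=\tfrac12\operatorname{dist}(c,p)-20\delta\mu(c)\xi_c.$$
Call a near center a *candidate* at $p$ if $y_c$ is within $10\delta\mu(p)$ of the smallest such value among near centers. Any center that attains the minimum at $p$ is a candidate. The set of candidates depends only on $\xi$.

Suppose first that the $\xi_c$ are untruncated, with $\Pr[\xi_c=i]=2^{-i-1}$. Increasing $\xi_c$ by one turns a candidate $c$ into the unique minimizer of $y$, and halves the probability of the outcome. So the expected number of candidates is at most $2$. Truncation conditions on an event of probability at least $1/2$. Hence
$$\mathbb E[\text{number of candidates at }p]\le4.\tag{5}$$

*Increments.* Suppose the minimum at $q$ is attained by the first term. Then
$$g(p)-g(q)\le(1\pm\delta_j)(\Phi(p)-\Phi(q))\le2\langle p,q\rangle,$$
where $\pm$ is the sign of $\pi$. Otherwise, $g(p)-g(q)\le f_c(p)-f_c(q)$ for a candidate $c$ at $q$.

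The rounding in Step 2 is monotone and unbiased, so
$$\mathbb E(\hat g(p)-\hat g(q))_+=a(c)\,\mathbb E(g'(p)-g'(q))_+.\tag{6}$$
The functions $\hat g$ are independent of $\xi$. By (5), (6), (R2) and induction,
$$\mathbb E(g(p)-g(q))_+\le\big(2+4\cdot\tfrac32\cdot8^{T-j-1}\big)\langle p,q\rangle\le8^{T-j}\langle p,q\rangle.\qquad∎$$

### Proof of Lemma 10

We drop the indices $v,t$. Put $I=\langle q^+,q\rangle$, $L=\langle q^-,q\rangle$ and $\rho=\min\{1,I/\mu(q)\}$. By (R3), $[q]+\eta\le B\mu(q)$. So (R5) gives $\rho\le B^2\rho_\pi$, and (R6) then gives
$$\rho L\le B^3\rho_\pi\,u_{\pi,v}/A_\pi(q).\tag{7}$$

We use downward induction on $j$ and distinguish three cases.

*Case 1: $I>\mu(q)$.* Then $\rho=1$, and Lemma 9 gives $\mathbb E\operatorname{loss}(g)\le BL=B\rho L$. The claim follows from (7).

*Case 2: $I\le\mu(q)$ and $j=T$.* Then $\operatorname{loss}(g)\le I\le\mu(q)$. The claim holds because $q\in P$ implies $\Psi(\pi)\ge1$.

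*Case 3: $I\le\mu(q)$ and $j<T$.* Since $q\in S$, the minimum at $q$ is attained by a candidate $c$, and then $\operatorname{loss}(g)\le\operatorname{loss}(f_c)$. By (5),
$$\mathbb E\operatorname{loss}(g)\le4\max_{c\text{ near }q}\mathbb E\operatorname{loss}(f_c).\tag{8}$$

Fix a center $c$ near $q$, and index its subcells by $i$. Put
$$\alpha_i=(\hat g_i(q^+)-\hat g_i(q))_+,\qquad\bar\alpha_i=(\hat g_i(q^-)-\hat g_i(q))_+.$$
These numbers are nonnegative multiples of $\beta_c$, so $\min\{\alpha_i,\bar\alpha_{i'}\}\le\alpha_i\bar\alpha_{i'}/\beta_c$. Therefore
$$\operatorname{loss}(f_c)\le\min\Big\{\sum_i\alpha_i,\sum_i\bar\alpha_i\Big\}\le\sum_i\min\{\alpha_i,\bar\alpha_i\}+\frac1{\beta_c}\sum_{i\ne i'}\alpha_i\bar\alpha_{i'}.$$

As in (6), $\mathbb E\min\{\alpha_i,\bar\alpha_i\}=a_i(c)\,\mathbb E\operatorname{loss}(g_i')$. Different subcells are independent. By (6), Lemma 9 and (R2), the last term thus has expectation at most
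$$\frac{(\frac32B)^2\,IL}{\beta_c}\le\tfrac92B^{32}\rho L,$$
where we used $\mu(c)\ge\mu(q)/2$. After multiplication by $4$, inequality (7) bounds this by $B^{36}\rho_\pi u_{\pi,v}/A_\pi(q)$. This is covered by the summand $\tilde\pi=\pi$ in the lemma.

By Lemma 8, $q$ lies in every subcell of $c$, so the induction hypothesis applies to each $g_i'$. By Lemma 6,
$$a_i(c)/A_{\pi_i}(q)\le1/A_\pi(q).$$
The types $\pi_i$ are distinct children of $\pi$. After multiplication by $4$, the first terms of the inductive bounds are therefore covered by the remaining summands of the lemma.

It remains to add the second terms. Since $\operatorname{dist}(c,q)\le8\delta_j\mu(q)$, Lemma 8 gives
$$\sum_{\text{good}}a_i(c)\mu_i'(q)\le3\mu(q),\qquad\sum_{\text{bad}}a_i(c)\mu_i'(q)\le2\mu(q)/B.$$
By Lemma 2,
$$4\sum_ia_i(c)\,\Psi(\pi_i)\,\mu_i'(q)\le\frac{20}B\,\Psi(\pi)\,\mu(q).$$
Substituting these bounds into (8) completes the induction. ∎
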